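\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}


\begin{document}

\title{Closed trajectories of pseudo-integrable billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed trajectories in an arbitrary planar billiard table bounded by finitely many arcs of confocal conics.
It is proved that they are dense in the phase space, and that the number of caustics carrying a closed trajectory with at most $n$ reflections lies between $cn^2$ and $C_\varepsilon n^{2+\varepsilon}$.
If each caustic is weighted by its proportion of such trajectories, the order of growth is exactly $n^2$.
The upper estimate is derived from a theorem on curves of interval exchange transformations which needs no positivity assumption.
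It is also shown that, apart from finitely many caustics, all closed trajectories sharing a caustic have proportional winding vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We prove that every billiard bounded by confocal conics has a dense set of closed trajectories, and we find the exponent of their growth.

By \emph{a table} we mean a bounded connected open set in the plane whose boundary is a finite union of arcs of confocal conics.
Reflex angles, holes and two-sided walls are allowed.
A trajectory stops when it reaches a corner of the boundary or an end of a wall, and one joining two such points is \emph{a saddle-connection}.
All segments of a trajectory lie on tangents to one conic of the family, \emph{the caustic}.

These billiards were introduced by Dragovi\'c and Radnovi\'c \cite{DR14}, who called them \emph{pseudo-integrable}.
They showed that the Poncelet porism survives in a local form: a closed trajectory belongs to a band of closed trajectories with the same caustic and period.
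They also gave necessary Cayley-type conditions for periodicity, and an example in which the conditions hold but no trajectory is closed.
These results leave open whether a given table has bands of closed trajectories, and how many.
Questions on periodicity in one such table are posed in \cite{DR15}.

Later work dealt with typical caustics, which carry no closed trajectories.
Unique ergodicity for almost every caustic was proved by Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} for an ellipse with a wall, and by Fr\k{a}czek \cite{Fr} for nibbled ellipses.

For rational polygons, closed trajectories are dense \cite{Ma86,BGKT} and their bands have quadratic growth \cite{Ma88,Ma90,Vo}.
Those theorems concern a fixed flat surface on which the direction varies.
They also cover the lines of interval exchanges that satisfy the positivity condition of Minsky and Weiss \cite{MW}, since such lines lift locally to horocycles.
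In our case the flat surface itself changes with the caustic, along a transcendental curve, and no positivity is assumed.

Our main result is Theorem \ref{th:main}.
In every table, closed trajectories are dense in the phase space, and the number $N(n)$ of caustics with a closed trajectory of at most $n$ reflections satisfies
$$
cn^2\le N(n)\le C_\varepsilon n^{2+\varepsilon}
$$
for all $\varepsilon>0$ and large $n$.
The lower estimate holds in every interval of caustics.
A naturally weighted count is of exact order $n^2$.
We do not know whether $\varepsilon$ can be removed from the unweighted count.

In the next two sections we describe the invariant surfaces and their dependence on the caustic.
Curves of interval exchanges are introduced in Section \ref{sec:interval}, and the upper estimates are proved for them in Section \ref{sec:upper}, see Theorem \ref{th:upper}.
Density and the lower estimates follow from a closing lemma in Section \ref{sec:closing}.
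In Section \ref{sec:poncelet} we obtain a new porism, Theorem \ref{th:porism}.
We also show there that, in the basic table of \cite{DR14}, only a vanishing proportion of the solutions of the Cayley-type condition come from closed trajectories.

\section{Confocal conics and elliptic integrals}\label{sec:integrals}

Fix $a>b>0$ and the family
$$
\mathcal{C}_{\lambda}\ :\ \frac{x^2}{a-\lambda}+\frac{y^2}{b-\lambda}=1,
$$
in which $\mathcal C_b$ and $\mathcal C_a$ stand for the two axes.
The Jacobi elliptic coordinates of a point are denoted by $\lambda_1\le b\le\lambda_2\le a$.

Let $\mathcal D$ be a table.
Let $S$ consist of $a$, $b$ and the elliptic coordinates of the endpoints of the boundary arcs; a whole ellipse is regarded as an arc with endpoints on an axis.
The conics $\mathcal C_\beta$, $\beta\in S$, divide $\mathcal D$ into \emph{cells}.
Each cell lies in one quadrant and is a rectangle in elliptic coordinates.

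Let $\Lambda$ be the open interval of all $\lambda$ such that $\lambda_1<\lambda<\lambda_2$ at some point of $\mathcal D$.
Every caustic has its parameter in $\Lambda\cup S$.
The finitely many parameters in $S$ are left out of all counts below.

Fix a component $J$ of $\Lambda\setminus S$.
For $\lambda\in J$ put
$$
Q(z)=(a-z)(b-z),\qquad P(z)=Q(z)(\lambda-z).
$$
The set $S$ divides $[\min S,\min(b,\lambda)]$ into intervals $Y_i$, and $[\max(b,\lambda),a]$ into intervals $X_j$.
Define \emph{the heights} and \emph{the widths}:
$$
h_i(\lambda)=\int_{Y_i}\frac{dz}{\sqrt{P(z)}},\qquad
w_j(\lambda)=\int_{X_j}\frac{dz}{\sqrt{P(z)}}.
$$

\begin{lemma}\label{lem:zeros}
The functions $h_i$, $w_j$ are analytic and linearly independent on $J$.
There is a number $Z$ such that each of their non-trivial real linear combinations has at most $Z$ zeros in $J$.
\end{lemma}

\begin{proof}
The two real ovals of the elliptic curve $y^2=P(z)$ are homologous, so
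$$
\ell:=\int_{-\infty}^{\min(b,\lambda)}\frac{dz}{\sqrt P}=\int_{\max(b,\lambda)}^{a}\frac{dz}{\sqrt P}>0.
$$
For $\beta\in S$, put $u_\beta=\int_{-\infty}^\beta dz/\sqrt P$ if $\beta<\min(b,\lambda)$, and $u_\beta=\int_\beta^a dz/\sqrt P$ if $\max(b,\lambda)<\beta<a$.
The systems $(h_i,w_j)$ and $(\ell,u_\beta)$ are integer combinations of each other and have the same size.
Each $u_\beta$, and one of the two expressions for $\ell$, has limits independent of $\lambda$.
Thus all these functions are analytic.

Consider the Legendre operator $\mathcal Lf=(Q(\lambda)f')'+f/4$, where primes denote derivatives in $\lambda$.
Direct calculation gives
$$
\mathcal L\frac1{\sqrt{P(z)}}=\frac{\partial}{\partial z}\frac{\sqrt{P(z)}}{2(\lambda-z)^2}.
$$
Hence
\begin{equation}\label{eq:legendre}
\mathcal L\ell=0,\qquad \mathcal Lu_\beta=c_\beta|\lambda-\beta|^{-3/2},\quad c_\beta\ne0.
\end{equation}
The right-hand sides for different $\beta$ branch at different points, so they are linearly independent.
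This proves the independence of $\ell$ and the $u_\beta$.

Let $f$ be a combination which is not a multiple of $\ell$.
Multiply together the functions obtained from $\mathcal Lf$ by all changes of signs of the square roots.
The product is a non-zero rational function of bounded degree, so $\mathcal Lf$ has a bounded number of zeros.
Since $\ell\,\mathcal Lf=(Q\ell^2(f/\ell)')'$, Rolle's theorem shows that $f$ has at most two zeros more.
\end{proof}

\section{Invariant surfaces and the main theorem}\label{sec:surfaces}

We recall the flat model from \cite{DR14}, see also \cite{Fr}.
A line tangent to $\mathcal C_\lambda$ stays in the region $\lambda_1\le\lambda\le\lambda_2$ and satisfies Jacobi's equation
$$
\frac{|d\lambda_1|}{\sqrt{P(\lambda_1)}}=\frac{|d\lambda_2|}{\sqrt{P(\lambda_2)}}.
$$
From now on, $x$ and $y$ denote the coordinates $\int d\lambda_2/\sqrt P$ and $\int d\lambda_1/\sqrt P$.
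The part of a cell in that region becomes a rectangle of some width $w_j$ and height $h_i$.
Take four copies of it, one for each choice of signs of $\dot\lambda_1$, $\dot\lambda_2$, and flip them so that the motion has direction $(1,1)$.

At a side of a rectangle, the particle is reflected, enters another cell, or touches the caustic.
In each case a top side is glued to a bottom side, or a right side to a left side, by a translation.
The pattern of the gluing is the same for all $\lambda\in J$.
We obtain finitely many closed translation surfaces, on which we mark all vertices of the rectangles.
Let $\mathcal M_\lambda$, $\lambda\in J$, be one of them.

Put $\xi=x-y$ and $\zeta=y$.
Up to a change of time, the billiard flow is $\dot\xi=0$, $\dot\zeta=1$.
It preserves the area $d\xi\,d\zeta$, and the billiard map preserves the transverse measure $|d\xi|$.

Among all reflections with caustic $\mathcal C_\lambda$, consider those which belong to closed trajectories with at most $n$ reflections.
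Denote by $\rho_n(\lambda)$ their proportion with respect to $|d\xi|$.
In an ellipse, $\rho_n(\lambda)$ is $0$ or $1$ by the Poncelet theorem.
For an interval $I\subset\Lambda$, let $N_I(n)$ be the number of $\lambda\in I$ having such a trajectory.

\begin{theorem}\label{th:main}
Let $\mathcal D$ be any table, $I\subset\Lambda$ a non-empty open interval, and $\varepsilon>0$.
There are positive constants $c=c(\mathcal D,I)$, $C=C(\mathcal D)$ and $C_\varepsilon=C_\varepsilon(\mathcal D)$ such that, for all large $n$:
\begin{itemize}
\item[(a)] $cn^2\le\sum_{\lambda\in I}\rho_n(\lambda)\le Cn^2$;
\item[(b)] $cn^2\le N_I(n)\le C_\varepsilon n^{2+\varepsilon}$;
\item[(c)] at most $C_\varepsilon n^{2+\varepsilon}$ caustics have a saddle-connection with at most $n$ reflections.
\end{itemize}
Moreover, closed trajectories are dense in the phase space of $\mathcal D$.
\end{theorem}

The proof is completed in Section \ref{sec:closing}.
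It uses the following non-degeneracy property.
Define \emph{the flux} by summing over the rectangles $\mathcal R$ of $\mathcal M_\lambda$:
$$
\tau(\lambda)=\sum_{\mathcal R}\left(h_{\mathcal R}w_{\mathcal R}'-w_{\mathcal R}h_{\mathcal R}'\right).
$$

\begin{lemma}\label{lem:flux}
The zeros of $\tau$ in $J$ are isolated.
\end{lemma}

\begin{proof}
Let $\beta<b$ be the least value of $\lambda_1$ on $\mathcal M_\lambda$.
Express the sides of the rectangles through $\ell$ and the functions $u$.
Then $u_\beta$ occurs only in the heights of the rectangles adjacent to $\mathcal C_\beta$, each time with coefficient $-1$.
If $w>0$ is the total width of those rectangles, we get
$$
\tau=\tilde\tau+w^2(u_\beta/w)',
$$
where neither $\tilde\tau$ nor $w$ involves $u_\beta$.

By (\ref{eq:legendre}), all the functions continue analytically to the upper half-plane.
Moreover, $\tilde\tau$ and $w$ continue to a full neighbourhood of $\lambda=\beta$.
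If $\tau\equiv0$, then $u_\beta=f_1+f_2\log(\lambda-\beta)$ with $f_1$, $f_2$ meromorphic near $\beta$.
So $\mathcal Lu_\beta$ is of the same form.
This is impossible for a non-zero multiple of $(\lambda-\beta)^{-3/2}$.
\end{proof}

\section{Curves of interval exchange transformations}\label{sec:interval}

\subsection{Tracks}
\emph{A track} is a finite connected directed graph $G$ with $\chi:=\#\text{edges}-\#\text{vertices}\ge1$, together with linear orders of the incoming and of the outgoing edges at each vertex.
It has fewer than $B:=2^{\chi+1}$ simple directed cycles.

Let $H=H(G)$ be the space of \emph{circulations}, that is, real weights on the edges whose incoming and outgoing sums agree at each vertex.
Its dimension is $\chi+1$.
We write $|\cdot|$ for the maximum norm on $H$ and for the dual norm.

Let $p$ be a positive circulation.
Attach to each vertex an open interval whose length is the total incoming weight.
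Divide it once according to the incoming edges, and once according to the outgoing ones.
The division points of the first kind are \emph{sources}, those of the second kind \emph{sinks}.
The interval exchange $f_p$ translates the subinterval of each edge at its initial vertex onto its subinterval at the terminal vertex.

\emph{A connection of length $n\ge0$} is an orbit segment $x,f_p(x),\dots,f_p^n(x)$ from a source to a sink.
For circulations near $p$, the signed distance between the $n$-th image of that source and that sink is an integer linear form $\gamma$ on $H$.
We call it \emph{the class} of the connection.
Thus $\gamma(p)=0$ and $|\gamma|\le C(n+1)$, with $C$ depending only on $\chi$.

A track is \emph{reduced} if no vertex has exactly one incoming and one outgoing edge.
It then has at most $3\chi$ edges.
Suppressing such vertices in an arbitrary track changes neither $H$ nor the connections and their classes; only the lengths decrease.

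\emph{A word} is a directed path $u=e_0\dots e_n$.
A point $x$ follows it if and only if $l_k<x<r_k$ for $0\le k\le n$, where $(l_k,r_k)$ is the subinterval of $e_k$ translated back along the path.
Here $l_k$, $r_k$ are linear forms of norm at most $C(k+1)$.
The word is \emph{admissible} if
$$
\phi_u(p):=\min_k r_k-\max_k l_k>0.
$$

For a closed word $\alpha$, let $\Delta_\alpha$ be the sum of the translations along it.
An orbit of least period $m$ follows a closed word $\alpha$ of length $m$ with $\Delta_\alpha(p)=0$.
This word is \emph{primitive}, that is, not a proper power.
The orbit lies in \emph{a band} of periodic orbits of total measure $m\phi_\alpha(p)$.
The boundary of the band contains a connection of length less than $m$.

\begin{definition}
A continuous curve $p(\lambda)$ of positive circulations, defined on an open interval, is \emph{$Z$-tame} if:
\begin{itemize}
\item each linear form on $H$ vanishes along it either identically or at no more than $Z$ parameters;
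\item only countably many parameters have a connection.
\end{itemize}
\end{definition}

Tameness is preserved by restriction and by multiplication by a positive continuous function.
The class of a connection does not vanish identically along a tame curve, since otherwise the connection would persist on an interval.
The same holds for $\Delta_\alpha$ when $\alpha$ is the word of a periodic orbit.
Therefore, on a reduced track, the number of parameters with a connection of length less than $n$ is bounded in terms of $\chi$, $Z$ and $n$.

A continuous ratio of two linear forms is either constant along the curve or takes each value at most $Z$ times.
By Banach's indicatrix formula, if its values lie in $[-1,1]$, its total variation is at most $2Z$.

\begin{example}\label{ex:billiard}
Take the rectangles of $\mathcal M_\lambda$ as vertices and their sides as edges, ordered by $\xi$ and weighted by length.
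This is a reduced track with a curve of circulations on $J$.
Its connections are the trajectories joining marked points.
The horizontal and vertical extents of a connection are equal, which is a non-trivial integer relation among the $w_j$ and $h_i$.
By Lemma \ref{lem:zeros}, the curve is tame on the whole of $J$.
\end{example}

\subsection{Rauzy graphs}
Let $G_n$ be the Rauzy graph of $f_p$, see \cite{Bos}.
Its vertices are the admissible words of length $n$, and each admissible word of length $n+1$ is an edge from its prefix to its suffix.
Order the edges by the positions of their intervals.
With the weights $\phi_u(p)$, it describes the same map $f_p$, with the domain cut into smaller intervals.

\begin{lemma}\label{lem:rauzy}
Suppose that $p$ has no connection of length less than $n$.
Then:
\begin{itemize}
\item $G_n$ is a track with the same $\chi$ and with $n\chi$ more edges than $G$, and it does not change near $p$;
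\item for admissible words of length at most $n+1$, the $\phi_u$ are linear forms near $p$;
\item the forms of length $n+1$ give an isomorphism $H(G)\to H(G_n)$, whose inverse sums the weights of the words with a given first letter;
\item connections of length $m$ on $G_n$ are the connections of length $m+n$ on $G$, with the same classes.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G_{n+1}=(G_n)_1$, it suffices to take $n=1$.
No source is a sink, so their order in each interval is locally constant.
The edges of $G_1$ are the overlaps of incoming and outgoing subintervals, and their lengths are locally linear.
At each vertex of $G$ these overlaps form a tree on the incident half-edges.
Hence $G_1$ is connected and has the same $\chi$.
The linear map has the stated left inverse, so it is an isomorphism by dimension.
Finally, the sources of $G_1$ are those of $G$, and its sinks are the preimages of the sinks of $G$.
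\end{proof}

\subsection{Spirals}
Keep the assumption of Lemma \ref{lem:rauzy}.
\emph{A spiral} is a simple cycle $c$ of $G_n$ of length $m\le n/2$.
Its edges are the factors of length $n+1$ of $\alpha^\infty$, for a primitive closed word $\alpha$ of length $m$.
We fix the first letter of each cyclic word once and for all.
We have $\Delta_\alpha(p)\ne0$, since there are no short connections.
Put
$$
t_\alpha=\phi_\alpha(p)/|\Delta_\alpha(p)|.
$$

An orbit which enters $c$ by another edge, or starts at a source on $c$, runs along $c$ until it leaves or hits a sink.
We call this \emph{a passage}.

\begin{lemma}\label{lem:spiral}
\begin{itemize}
\item[(a)] Different spirals have no common vertex.
\item[(b)] The number of turns in each passage differs from $t_\alpha-n/m$ by at most $5$.
\item[(c)] Let $k$ be an integer with $0\le k\le t_\alpha-n/m-6$.
Subtracting $k|\Delta_\alpha(p)|$ from the weight of each edge of $c$ gives a positive circulation.
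This operation shortens each passage by $k$ turns and does not otherwise change the orbits.
It is given by a linear automorphism of $H(G_n)$ which matches the classes of corresponding connections.
\end{itemize}
\end{lemma}

\begin{proof}
A common vertex is a word of length $n\ge m+m'$ with periods $m$ and $m'$.
By the Fine--Wilf theorem \cite{FW}, it has period $\gcd(m,m')$.
The two primitive words then agree, which gives (a).

By symmetry, assume $\Delta=\Delta_\alpha(p)>0$.
Define $l_k$, $r_k$ for all $k\in\mathbf Z$ along $\alpha^\infty$, and put
$$
L_i=\max_{k\ge i}l_k,\qquad R_j=\min_{k\le j}r_k.
$$
Both sequences are non-increasing and drop by $\Delta$ over each period, and $\phi_\alpha=R_{m-1}-L_0$.
In the coordinate of the initial point, the $i$-th vertex of $c$ has interval $(L_i,R_{i+n-1})$, and the $i$-th edge has interval $(L_i,R_{i+n})$.
Hence the weight of each edge of $c$, divided by $\Delta$, is within $3$ of $t_\alpha-n/m$.

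All other edges enter on the left, in $(L_i,L_{i-1})$, and leave on the right, in $(R_{i+n},R_{i+n-1})$.
A passage starts from some $x\in(L_i,L_{i-1}]$ and ends at the first $j\ge i$ with $R_{j+n}\le x$.
Since $0<x-L_i\le\Delta$, the number $(j-i)/m$ is within $2$ of $(R_{i+n}-L_i)/\Delta$.
This gives (b).

The operation in (c) keeps the $L_i$ and replaces $R_j$ by $R_j-k\Delta=R_{j+km}$.
So the passage ends $km$ steps earlier, at the same vertex and at the same distance from the right end of its interval.
Notice that $\Delta$ is the total weight of the edges entering $c$ from outside.
It is thus a linear form which does not involve the edges of any spiral.
The operation is therefore invertible, and the operations for different spirals commute.
The description of the passages applies to all nearby circulations, so the classes correspond.
\end{proof}

We refer to the operation in (c) as \emph{untwisting}.

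\section{Upper estimates}\label{sec:upper}

In this section $p$ is a $Z$-tame curve on a reduced track.
Constants are independent of the curve.

\subsection{The weighted count}

\begin{proposition}\label{prop:weighted}
Normalize $p(\lambda)$ to have total weight $1$.
The sum of the measures of all bands of period at most $n$, over all parameters, is at most $Cn^2$, where $C=C(\chi,Z)$.
\end{proposition}

\begin{proof}
Let $\mu$ be the sum of the variation measures of the coordinates of $p$ and of a non-atomic probability measure on the parameter interval.
It is non-atomic, and its total mass is between $1$ and $C$.

Fix a power of two $M$.
Consider a band at a parameter $\lambda$, with word $\alpha$ of length $m\in(M/2,M]$ and with $\phi=\phi_\alpha(p(\lambda))$.
The forms $l_k$, $r_k$ of the word $\alpha^3$ have norm at most $CM$.
Hence $\alpha^3$ remains admissible on an interval containing $\lambda$ of $\mu$-measure $c\phi/M$.

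At each parameter of that interval which has no connections, $\alpha$ gives a simple cycle of $G_M$.
There are fewer than $B$ such cycles, and each cyclic word gives a band for at most $Z$ parameters.
So the intervals cover $\mu$-almost every point at most $BZ$ times.
Thus $\sum\phi\le CM$ and $\sum m\phi\le CM^2$.
It remains to sum over $M<2n$.
\end{proof}

\subsection{The number of connections}

\begin{theorem}\label{th:upper}
For each $s>2$ there is $C=C(\chi,Z,s)$ such that, for every $T\ge1$, at most $CT^s$ parameters have a connection of length less than $T$.
\end{theorem}

This is the case $d=\chi+1$ of the next lemma.
The induction on $d$ plays the role of the induction on complexes of saddle connections in \cite{Ma90}.

\begin{lemma}\label{lem:induction}
Let $0\le d\le\chi+1$ and $s>2$.
There are constants $C$ and $D\ge1$, depending only on $\chi,Z,d,s$, with the following property.
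If $T\ge1$ and the classes of all connections of length less than $DT$ along the curve lie in a $d$-dimensional space $W\subset H^*$, then at most $CT^s$ parameters have a connection of length less than $T$.
\end{lemma}

\begin{proof}
For $d=0$ there are no such connections.
Let $d\ge1$.
Choose $\sigma\in(2,s)$ and an integer $A\ge4$ with $\sigma(1+2/A)<s$.
Let $D'$ be the constant $D$ for $d-1$ and $\sigma$.
Take a large integer $K_0$, to be fixed at the end, and put
$$
K_j=K_0^{A^j}\quad(0\le j\le B),\qquad D=K_B^3.
$$
Constants denoted by $C$ or $C_1$ do not depend on $K_0$, while those denoted by $C_*$ may.

\emph{First step: normalization.}

Let $\omega_1,\dots,\omega_d$ be a basis of $W$, orthonormal for the Euclidean structure on $H$.
If all of them vanish along the curve, there are no connections to count.
Otherwise, divide the parameter interval into at most $C$ parts, on each of which there is no connection of length $0$ and one of the $\omega_i(p)$ is non-zero and largest in modulus.
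We treat one part.
After renumbering and rescaling,
$$
|\omega_i(p(\lambda))|\le|\omega_1(p(\lambda))|=1.
$$
For a subinterval $I'$, let $\mu(I')$ be the sum of the variations of the $\omega_i(p)$ on it.
The total is at most $2dZ$.

\emph{Second step: a tree of intervals.}

\emph{A node of level $n$} is an open interval $I$ on which there are no connections of length less than $n$.
The track $G_n$ is constant on it.
We start with the whole interval, at level $1$.
A node with $n\ge T$ is \emph{terminal}.
Any other node is subdivided as follows.

Since $G_n$ has fewer than $B$ simple cycles, there is $j\in\{1,\dots,B\}$ such that none of them has length $m$ with $K_{j-1}^2<n/m\le K_j^2$.
Put $K=K_j$ and $q=K_{j-1}^2=K^{2/A}$.
Each simple cycle is then either \emph{short}, with $m<n/K^2$, or has $m\ge n/q$.
Short cycles are spirals.

For each short cycle whose $t_\alpha$ is not constant on $I$, make \emph{a cut} at every parameter where $t_\alpha$ is an integer not exceeding $3Kn/m$.
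The cuts divide $I$ into \emph{pieces}, to which we assign the same $n$, $K$ and $q$.
Remove from each piece the parameters with a connection of length less than $Kn$.
The remaining intervals are its \emph{children}, and they are nodes of level $Kn$.

The tree is finite.
All levels are powers of $K_0$, and nodes of the same level are disjoint.
The terminal nodes cover all but finitely many parameters, and contain none with a connection of length less than $T$.
So it suffices to bound their number.

\emph{Third step: a new track for each piece.}

Fix a piece $I'$ and a short cycle.
If $t_\alpha\ge\lfloor3Kn/m\rfloor$ on $I'$, then each passage takes at least $Kn$ steps, by Lemma \ref{lem:spiral}.
We call such a cycle \emph{blocked}.
Otherwise $\lfloor t_\alpha\rfloor$ is constant on $I'$, and we untwist the cycle by
$$
k=\max(0,\lfloor t_\alpha\rfloor-\lceil n/m\rceil-6).
$$
Then $km\le3Kn$, and each passage now has at most $13$ turns.

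After untwisting all such cycles, pass to the reduced track.
We get a new $Z$-tame curve on $I'$, with the same $\chi$.
We identify its space of circulations with $H$, and denote its norm by $|\cdot|_{\mathrm{new}}$.
The following three properties hold.
\begin{itemize}
\item[(i)] $|v|\le CKn|v|_{\mathrm{new}}$ for $v\in H$.
\item[(ii)] A connection of new length less than $T'$, where $T'\ge1$, has old length at most $CKnT'$.
\item[(iii)] For $n\le n'\le Kn$, a connection of old length less than $n'$ has new length less than $C_1qn'/n$, where $C_1\ge1$.
\end{itemize}
Properties (i) and (ii) follow because $G_n$ has at most $Cn$ edges and each untwisting has $km\le3Kn$.

For (iii), notice that the connection avoids the blocked cycles.
Consider it on $G_n$ after untwisting, and take a stretch with fewer than $n/q$ edges.
A closed subpath of the stretch decomposes into short cycles.
These are disjoint, so the subpath runs round just one of them.
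Hence the stretch visits each vertex at most $14$ times, and makes at most $C$ visits to the vertices of the reduced track.
This gives (iii).

\emph{Fourth step: two kinds of pieces.}

Consider the connections along $I'$ of new length less than $D'C_1qK$.
By (ii), for large $K_0$ their old lengths are less than $K^3n<DT$.
So their classes lie in $W$.
We call the piece \emph{full} if these classes span $W$, and \emph{degenerate} otherwise.

For $n\le n'\le Kn$, let $\nu(n')$ be the number of intervals into which $I'$ is divided by the parameters with a connection of old length less than $n'$.
For a degenerate piece, (iii) and the inductive hypothesis for the new curve give
\begin{equation}\label{eq:degenerate}
\nu(n')\le C(qn'/n)^\sigma.
\end{equation}
For a full piece, (iii) and tameness give $\nu(n')\le C_*$.

We claim that there are at most $C_*n^2$ full pieces of level $n$.
In a full piece choose classes $\gamma_1,\dots,\gamma_d$, as above, forming a basis of $W$.
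Each has old norm at most $C_*n$ and vanishes at some parameter of $I'$.
Hence, for a fixed $\lambda\in I'$,
$$
|\gamma_i(p(\lambda))|\le C_*n\,\mu(I').
$$
In the new coordinates, the $\gamma_i$ belong to a finite list which does not depend on the curve or on the piece.
So there is $v\in H$ with $\gamma_i(v)=\gamma_i(p(\lambda))$ for all $i$ and $|v|_{\mathrm{new}}\le C_*n\,\mu(I')$.
Since the $\gamma_i$ span $W$, property (i) gives
$$
1=|\omega_1(p(\lambda))|=|\omega_1(v)|\le C_*n^2\mu(I').
$$
Pieces of the same level are disjoint, and the claim follows.

\emph{Fifth step: summation.}

Give each node, piece and cut of level $n$ the weight $n^{-s}$.
Denote the three total weights by $\Sigma$, $\Pi$ and $\Xi$, respectively.
A node with $k$ cuts has $k+1$ pieces, so
$$
\Pi\le\Sigma+\Xi.
$$
By the claim, the full pieces have total weight at most $C_*$.
By (\ref{eq:degenerate}), the children of a degenerate piece have weight at most $C(qK)^\sigma(Kn)^{-s}\le\theta n^{-s}$, where
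$$
\theta=CK_0^{\sigma(1+2/A)-s}.
$$
Therefore $\Sigma\le C_*+\theta\Pi$.

Now consider a cut made at level $n$, for a short cycle $\alpha$ of length $m$.
Let $M$ be the power of two with $M/2<m\le M$, so that $1\le M<n$.
Exactly one of the pieces from which the node descends has level $n'$ and step $K'$ satisfying $n'\le M<K'n'$.
Notice that $n\ge K'n'$.
We charge the cut to that piece.

Fix the piece, $M$ and $n$.
The node lies in one of the $\nu(M)$ intervals of the piece.
On that interval $G_M$ is constant, $\alpha$ is one of its fewer than $B$ simple cycles, and $\phi_\alpha$, $|\Delta_\alpha|$ are fixed linear forms.
The function $t_\alpha$ takes each value at most $Z$ times there.
Since $K^2<n/m$, the values used for cuts are integers not exceeding $3(n/m)^{3/2}$.
Thus at most $C\nu(M)(n/M)^{3/2}$ cuts are charged for these $M$ and $n$.

Let $q'=(K')^{2/A}$.
The total charge to a degenerate piece is at most
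$$
C\sum_{M<K'n'}\ \sum_{n\ge K'n'}\Big(\frac{q'M}{n'}\Big)^{\sigma}\Big(\frac nM\Big)^{3/2}n^{-s}
\le C(q'K')^\sigma(K'n')^{-s}\le\theta\,(n')^{-s},
$$
after enlarging the constant in $\theta$.
Here both sums are geometric, since $M$ runs over powers of $2$ and $n$ over powers of $K_0$.
In the same way, the charge to a full piece is at most $C_*(n')^{-s}$.
Hence $\Xi\le C_*+\theta\Pi$.

Fix $K_0$ so large that $\theta\le1/4$.
Then $\Pi\le C_*+\Pi/2$, so $\Pi$ and $\Sigma$ are at most $C_*$.
Terminal nodes have level less than $K_BT$, thus there are at most $C_*T^s$ of them.
\end{proof}

\section{Closing of trajectories and lower estimates}\label{sec:closing}

We return to the surfaces $\mathcal M_\lambda$ and the curve from Example \ref{ex:billiard}, without normalization.
We need the following result of Vorobets \cite[Theorem 1.4]{Vo}.

\begin{theorem}[Vorobets]\label{th:vorobets}
Consider a translation surface of area $\mathcal A$ whose singular and marked points have total angle $2\pi k$.
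For each $\delta\in(0,1)$, it contains pairwise disjoint periodic cylinders, of circumference at most $(8k/\delta)^{2^{3k-1}}\sqrt{\mathcal A}$, with total area at least $(1-\delta)\mathcal A$.
\end{theorem}

The cylinders here are maximal and contain no marked points, so their number is bounded in terms of $k$.
They may have any directions.
We show that one of them can be turned into a band by a small change of the caustic.

\begin{lemma}\label{lem:closing}
Let $I_0\subset J$ be a compact interval on which $\tau\ne0$.
There are $c,C>0$ with the following property.
For each $\lambda$ in the interior of $I_0$ and all $T\ge T_0(\lambda)$, some $\lambda'\in I_0$ has a band of period $m\le CT$ and of measure at least $c$, with
$$
|\lambda-\lambda'|\le\frac{C}{mT}.
$$
\end{lemma}

\begin{proof}
All constants, including the implied ones, depend only on the table and on $I_0$.
Identify $\mathcal M_{\lambda+\delta}$ with $\mathcal M_\lambda$ by the map which is affine on each rectangle.
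Then
\begin{equation}\label{eq:deformation}
d\xi_{\lambda+\delta}=d\xi+\delta\eta+O(\delta^2),
\qquad
\eta=\frac{w_{\mathcal R}'}{w_{\mathcal R}}dx-\frac{h_{\mathcal R}'}{h_{\mathcal R}}dy
=g\,d\zeta+\frac{w_{\mathcal R}'}{w_{\mathcal R}}d\xi,
\end{equation}
where $g=w_{\mathcal R}'/w_{\mathcal R}-h_{\mathcal R}'/h_{\mathcal R}$ on $\mathcal R$.
The form $\eta$ is bounded.
It is closed, because its restrictions to glued sides agree.
The integral of $g$ over the surface equals $\tau(\lambda)$.

\emph{First step: the choice of a cylinder.}

Let $g^*$ be the Birkhoff average of $g$ along the flow.
It is bounded and has integral $\tau(\lambda)$.
Hence, for some $c_0>0$, the set $E=\{|g^*|\ge c_0\}$ has area at least $c_0$.

Apply Theorem \ref{th:vorobets} in the coordinates $(T\xi,\zeta/T)$.
We get a cylinder which meets $E$ in area at least $c_1>0$, and whose core has holonomy $(\Delta,v)$ in the coordinates $(\xi,\zeta)$, with
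$$
|\Delta|\le C_0/T,\qquad 0\le v\le C_0T.
$$
Lengths of closed geodesics are bounded below on $I_0$, so $v\ge c$ for large $T$.
Put $\kappa=\Delta/v$.
The universal cover of the cylinder is a strip
$$
0<\xi-\kappa\zeta<w,\qquad c_1\le vw\le C.
$$
In particular, $w=O(1)$ and $\kappa=O(1/T)$.

\emph{Second step: a primitive of $\eta$ is almost linear.}

Fix a small $\varepsilon>0$.
Call a point $z$ \emph{good} if the integral of $g$ along its trajectory up to time $t$ is within $\varepsilon T$ of $g^*(z)t$, for all $0\le t\le T$.
By Birkhoff's theorem, the area of the other points tends to $0$ as $T\to\infty$.

Remove from the cylinder two boundary collars of width $c_2w$, with $c_2$ so small that their total area is at most $c_1/2$.
Call the rest, and its lift, \emph{the inner part}.
A trajectory starting there stays in the strip for time at least $c_2w/|\kappa|\ge c_1c_2T/C_0$.
Put $\vartheta=\min(1,c_1c_2/C_0)$.

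For large $T$, the inner part contains a good point $z_0\in E$.
Place it at $\zeta=0$ and put $g_0=g^*(z_0)$.
Let $F$ be the primitive of $\eta$ on the strip with $F(z_0)=0$.
Since $w=O(1)$, it varies by $O(1)$ on each segment $\zeta=\text{const}$.

Divide the inner part of the strip into blocks of height $\vartheta T/3$, starting at $\zeta=0$.
Since $v\le C_0T$, each block covers an area of the surface which is bounded below.
So, for large $T$, each block contains a good point.
On the range of heights of length $\vartheta T$ above a good point $z$, the function $F$ is linear in $\zeta$ with slope $g^*(z)$, up to $O(\varepsilon T)$.
The ranges for consecutive blocks overlap in length at least $\vartheta T/3$, so their slopes differ by $O(\varepsilon)$.
Going through a bounded number of blocks, we get
\begin{equation}\label{eq:linear}
F=g_0\zeta+O(\varepsilon T)\quad\text{for}\quad 0\le\zeta\le2C_0T.
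\end{equation}
Apply this to a multiple of the core whose height is between $C_0T$ and $2C_0T$.
It follows that the period of $\eta$ along the core is $v(g_0+O(\varepsilon))$.

\emph{Third step: closing.}

By (\ref{eq:deformation}), the period of $d\xi_{\lambda+\delta}$ along the core is
$$
v\left(\kappa+\delta(g_0+O(\varepsilon))+O(\delta^2)\right).
$$
For small $\varepsilon$ and large $T$, it vanishes at some $\delta=-\kappa(1+O(\varepsilon))/g_0$.
Put $\lambda'=\lambda+\delta$.
Then $d\xi_{\lambda'}$ has a single-valued primitive on the cylinder.
By (\ref{eq:deformation}) and (\ref{eq:linear}), for $0\le\zeta\le v$ it can be written as
$$
\xi_{\lambda'}=\xi-\kappa\zeta+O(\varepsilon|\kappa|T).
$$
Since $|\kappa|T\le C_0/v\le C_0w/c_1$, we can fix $\varepsilon$ so that the error is at most $w/4$.

The level sets of $\xi_{\lambda'}$ with values in $(w/4,3w/4)$ are then compact subsets of the open cylinder.
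So they consist of closed trajectories on $\mathcal M_{\lambda'}$.
These are simple and non-contractible, hence homotopic to the core.
There are no marked points between them, so they belong to one band.
Its period $m$ is comparable with $v$, its measure is at least $mw/2\ge c$, and $|\delta|\le C|\kappa|\le C/(mT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A straight segment crosses a bounded number of rectangles, uniformly in $\lambda$.
So the number of reflections of a closed trajectory is comparable with its period under the interval exchange.
For the same reason, the transverse measure of the reflections in an invariant set is comparable with its measure for the interval exchange.

A closed trajectory or a saddle-connection with at most $n$ reflections yields a connection of length less than $Cn$.
There are finitely many intervals $J$ and surfaces over them.
Thus Example \ref{ex:billiard}, Proposition \ref{prop:weighted} and Theorem \ref{th:upper} give all the upper estimates.

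For the lower estimates, we combine the closing lemma with the upper estimate, as is usual for a fixed surface (compare \cite{Ma88,Vo}).
By Lemma \ref{lem:flux}, there is a non-degenerate compact interval $I_0\subset I$ to which Lemma \ref{lem:closing} applies.
Consider all bands over $I_0$ with measure at least $c$ and period $m\le CT$.
Let $k(T)$ be their number.
Around the parameter of each band, take the interval of radius $C/(mT)$.
Every interior point of $I_0$ is covered for all large $T$.
So, by Fatou's lemma, the sum of the lengths is at least $|I_0|/2$ for large $T$.

By Proposition \ref{prop:weighted}, at most $CM^2$ of these bands have period at most $M$.
Summing over powers of two, those with $m\le\delta T$ contribute at most $C\delta$ to the sum of the lengths.
Hence
$$
\frac{|I_0|}2\le C\delta+\frac{C\,k(T)}{\delta T^2}.
$$
Fixing a small $\delta$, we get $k(T)\ge cT^2$.
This gives the lower estimate in (a), and the one in (b) follows since $\rho_n\le1$.

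It remains to prove density.
Let $\lambda_0\in J$ have no connections.
Then each infinite half-trajectory is dense in $\mathcal M_{\lambda_0}$ \cite{Ke,ZK}.
By Lemmas \ref{lem:flux} and \ref{lem:closing}, there are closed trajectories on surfaces $\mathcal M_{\lambda^{(k)}}$ with $\lambda^{(k)}\to\lambda_0$.
Choose points on them at distance bounded below from the marked points, and let $z\in\mathcal M_{\lambda_0}$ be a limit point.
At least one half-trajectory of $z$ is infinite, and each of its compact parts is approximated by those closed trajectories.
So they accumulate on the whole of $\mathcal M_{\lambda_0}$.
This applies to every surface over $J$ and to all but countably many $\lambda_0$.
The union of these surfaces, over all $J$, is dense in the phase space.
\end{proof}

\section{Poncelet porism and Cayley-type conditions}\label{sec:poncelet}

Consider a closed trajectory with caustic $\mathcal C_\lambda$, $\lambda\in J$.
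Suppose that in one period $\lambda_1$ runs $n_i$ times through $Y_i$, and $\lambda_2$ runs $m_j$ times through $X_j$.
We call $(n_i,m_j)$ its \emph{winding vector}.
Jacobi's equation gives
\begin{equation}\label{eq:cayley}
\sum_i n_ih_i(\lambda)=\sum_j m_jw_j(\lambda),
\end{equation}
which is a real form of the Cayley-type condition from \cite{DR14}.

Closed trajectories with the same caustic may have different periods, and may coexist with non-closed ones \cite{DR14}.
We show that their winding vectors are nevertheless almost always proportional.
Denote by $c_{ij}$ the number of rectangles of $\mathcal M_\lambda$ lying over $Y_i\times X_j$.

\begin{theorem}\label{th:porism}
For all but finitely many $\lambda\in J$:
\begin{itemize}
\item all closed trajectories with caustic $\mathcal C_\lambda$ have proportional winding vectors;
\item if the matrix $(c_{ij})$ has rank at least $2$, then the non-closed trajectories fill a set of positive area in $\mathcal M_\lambda$.
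\end{itemize}
\end{theorem}

The proof rests on the following theorem.
Let finitely many points on the Legendre elliptic curve be algebraic functions of its parameter, and suppose that they satisfy no non-trivial integer relation identically.
Then they satisfy two independent integer relations for only finitely many values of the parameter.
This is due to Barroero and Capuano \cite[Theorem 1.1]{BC} over $\overline{\mathbf Q}$, and to Barroero and Dill \cite[Theorem 1.2]{BD} over $\mathbf C$.
Theorems of this kind were applied to the billiard in an ellipse by Corvaja and Zannier \cite{CZ}.

\begin{proof}
An affine change of $z$ and a rescaling of $y$ bring $y^2=P(z)$ to the Legendre form, with parameter $(\lambda-a)/(b-a)$.
The number $2\ell$ is a period.
Up to sign and a half-period, $u_\beta$ is an elliptic logarithm of the point $P_\beta=(\beta,\sqrt{P(\beta)})$.
An identical relation among the $P_\beta$ would make a non-trivial combination of the $u_\beta$ a period.
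Since $\mathcal L$ annihilates periods, this contradicts (\ref{eq:legendre}).

Suppose that the numbers $h_i(\lambda)$, $w_j(\lambda)$ satisfy two independent integer relations.
Write them in terms of $\ell$ and the $u_\beta$.
Since $\ell\ne0$, they remain independent when the coefficient of $\ell$ is dropped.
After doubling, they give two independent relations among the $P_\beta$.
So this happens for only finitely many $\lambda$.
For any other $\lambda$, the first statement follows from (\ref{eq:cayley}).

Now suppose that, for such a $\lambda$, the bands fill $\mathcal M_\lambda$ up to a null set.
Let $(n_i,m_j)$ be the winding vector of one of them.
If this band has transverse width $\phi$, it occupies the area $\phi\,m_jw_j$ in the rectangles over $X_j$.
Sum over all bands and use proportionality.
We get $\kappa>0$ such that
$$
\sum_ic_{ij}h_i=\kappa m_j\quad\text{for all } j.
$$
If the columns $j$ and $j'$ are independent, then $m_j,m_{j'}>0$, and
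$$
\sum_i(m_{j'}c_{ij}-m_jc_{ij'})h_i=0
$$
is a non-trivial relation.
It involves no widths, so it is independent of (\ref{eq:cayley}).
This contradiction proves the second statement.
\end{proof}

The rank is $2$, for instance, for a table in one quadrant made of three cells of a $2\times2$ block, when the caustic is a sufficiently thin ellipse.
In such a case, Theorem \ref{th:main} provides a dense set of caustics with closed trajectories, and the global Poncelet porism fails for all but finitely many of them.
The assumption on the rank cannot be dropped, as the ellipse shows.

\subsection{An example}
Consider the table $\mathcal D_0$ of \cite{DR14}.
It is bounded by the right half of $\mathcal C_{\beta_1}$, the left half of $\mathcal C_{\beta_2}$ and two segments of the $y$-axis, where $\beta_1<\beta_2<b$.
For $\lambda\in(\beta_2,b)$, the rotation numbers of the two ellipses are
$$
r_i(\lambda)=\frac{\ell-u_{\beta_i}}{2\ell}<\frac12.
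$$
By \cite{DR14}, a closed trajectory with $k_1$ and $k_2$ reflections off the two arcs satisfies
\begin{equation}\label{eq:example}
k_1r_1(\lambda)+k_2r_2(\lambda)\in\mathbf Z.
\end{equation}

\begin{proposition}
For large $n$, condition (\ref{eq:example}) has at least $cn^3$ solutions $(k_1,k_2,\lambda)$ with $k_1,k_2\ge0$ and $1\le k_1+k_2\le n$.
At most $C_\varepsilon n^{2+\varepsilon}$ of them come from closed trajectories, even if repeated trajectories are allowed.
\end{proposition}

\begin{proof}
As $\lambda\to b$, we have $\ell\to\infty$ while the $u_{\beta_i}$ stay bounded.
Thus $r_i\to1/2$, and the left-hand side of (\ref{eq:example}) ranges over an interval of length at least $c(k_1+k_2)$.
Summing over the pairs $(k_1,k_2)$ gives the first statement.

Two consecutive reflections cannot both be on the $y$-axis.
So a closed trajectory with $k_1+k_2\le n$ has at most $2n$ reflections.
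Each caustic carries a bounded number of bands.
By Theorem \ref{th:main}, the $j$-fold repetitions account for at most $C_\varepsilon(n/j)^{2+\varepsilon}$ solutions, and it remains to sum over $j$.
\end{proof}

Thus the failure of sufficiency, found in \cite{DR14} for one pair of rotation numbers, is the rule: the proportion of the solutions realized by closed trajectories is at most $C_\varepsilon n^{-1+\varepsilon}$.

\begin{thebibliography}{BGKT}

\bibitem[BC]{BC} F. Barroero, L. Capuano, \emph{Linear relations in families of powers of elliptic curves}, Algebra Number Theory \textbf{10} (2016), 195--214.

\bibitem[BD]{BD} F. Barroero, G. A. Dill, \emph{Distinguished categories and the Zilber--Pink conjecture}, arXiv:2103.07422.

\bibitem[Bos]{Bos} M. Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. \textbf{44} (1984/85), 77--96.

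\bibitem[BGKT]{BGKT} M. Boshernitzan, G. Galperin, T. Kr\"uger, S. Troubetzkoy, \emph{Periodic billiard orbits are dense in rational polygons}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3523--3535.

\bibitem[CZ]{CZ} P. Corvaja, U. Zannier, \emph{Finiteness theorems on elliptical billiards and a variant of the dynamical Mordell--Lang conjecture}, arXiv:2103.11347.

\bibitem[DR14]{DR14} V. Dragovi\'c, M. Radnovi\'c, \emph{Pseudo-integrable billiards and arithmetic dynamics}, J. Mod. Dyn. \textbf{8} (2014), 109--132; arXiv:1206.0163.

\bibitem[DR15]{DR15} V. Dragovi\'c, M. Radnovi\'c, \emph{Periods of pseudo-integrable billiards}, Arnold Math. J. \textbf{1} (2015), 69--73.

\bibitem[FW]{FW} N. J. Fine, H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[Fr]{Fr} K. Fr\k{a}czek, \emph{Recurrence for smooth curves in the moduli space and an application to the billiard flow on nibbled ellipses}, Anal. PDE \textbf{14} (2021), 793--821.

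\bibitem[FSU]{FSU} K. Fr\k{a}czek, R. Shi, C. Ulcigrai, \emph{Genericity on curves and applications: pseudo-integrable billiards, Eaton lenses and gap distributions}, J. Mod. Dyn. \textbf{12} (2018), 55--122.

\bibitem[Ke]{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem[Ma86]{Ma86} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

\bibitem[Ma88]{Ma88} H. Masur, \emph{Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential}, in: Holomorphic Functions and Moduli I, Springer, 1988, 215--228.

\bibitem[Ma90]{Ma90} H. Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 151--176.

\bibitem[MW]{MW} Y. Minsky, B. Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 245--284.

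\bibitem[Vo]{Vo} Ya. Vorobets, \emph{Periodic geodesics on translation surfaces}, arXiv:math/0307249. See also \emph{Periodic geodesics on generic translation surfaces}, Contemp. Math. \textbf{385} (2005), 205--258. The numbering follows the arXiv text.

\bibitem[ZK]{ZK} A. N. Zemlyakov, A. B. Katok, \emph{Topological transitivity of billiards in polygons}, Math. Notes \textbf{18} (1975), 760--764.

\end{thebibliography}

\end{document}
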